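\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\aut}{aut}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\numberwithin{equation}{section}
\subjclass[2020]{55P50, 55P62, 16E40}
\keywords{String topology, cyclic homology, Stasheff model, cubic form, Garland's method}

\begin{document}
\title[String topology of generic six-manifolds]{String topology of generic six-manifolds,\\ with and without a puncture}
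\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the rational equivariant homology of the free loop space and its string bracket, in degrees at least the dimension, for almost all closed $(d-1)$-connected $3d$-manifolds, in particular for almost all simply-connected six-manifolds. If there is no homology strictly between degrees $d$ and $2d$, the loop product and the string bracket vanish in positive degrees. After one point is removed from such a manifold, Lazarev's string bracket determines its rational homotopy type. We also show that Lazarev's Lie algebra contains free Lie algebras for every simply-connected closed manifold whose rational cohomology needs two generators.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to find out what the string bracket of Chas and Sullivan \cite{CS} looks like for a typical simply-connected manifold with triple cup products, and to compare it with the bracket that Lazarev \cite{Laz} attached to the punctured manifold $\dot M=M\setminus\mathrm{point}$.

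Algebraic models for rational string topology are by now well established \cite{FTV,FT,CEG,BRZ,NW,CV}. Their homology is another matter: it usually grows exponentially, and it is known only for special families. For highly connected manifolds the most general computation is that of Berglund and B\"orjeson \cite{BB}. They treat $(d-1)$-connected manifolds of dimension at most $3d-2$, where the cup product reduces to the intersection form and the Pontryagin algebra has one relation. We consider dimension $3d$, the first in which triple products occur. For $d=2$ this is the class of all simply-connected six-manifolds. The rational homotopy type now involves an arbitrary cubic form, and the answer depends on that form.

We give a numerical condition on the form, which we call \emph{expansion}, and prove that a random form with bounded integer coefficients satisfies it with probability tending to $1$ as $b_d\to\infty$ (Theorem \ref{random}). This is the meaning of `almost all' in the abstract. For expanding forms we obtain three results.
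\begin{itemize}
\item In degrees $\geq 3d$ the reduced equivariant homology of $\LL M$ is the quotient of $H_\bullet(\Omega M)$ by commutators. We give closed formulas for its Betti numbers and for its string bracket (Theorem \ref{closed}).
\item Suppose that $b_i=0$ for $d<i<2d$; for a six-manifold this says $b_3=0$. Then the loop product of any two classes of degree greater than $\dim M$ is zero, and the positive part of the string Lie algebra is abelian and depends only on $d$ and $b_d$ (Theorem \ref{vanish}). Thus these simply-connected manifolds behave much as negatively curved ones do.
\item For the same manifolds, the positive part of Lazarev's Lie algebra of $\dot M$ is a complete invariant of the rational homotopy type of $M$ (Theorem \ref{torelli}).
\end{itemize}
A fourth result needs no genericity and holds in every dimension. Lazarev's Lie algebra is abelian if $H^\bullet(M)$ is generated by one element, and otherwise it contains free Lie algebras of every finite rank (Theorem \ref{free}). We do not compute the closed string Lie algebra for non-expanding forms, and we say nothing about torsion.

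The main tool is a vanishing theorem for cyclic cohomology (Theorem \ref{garland}). We realize the cyclic complex as a quotient of a complex of subspaces of a Euclidean space, and bound its Laplacian from below in terms of finitely many angles. The idea of such a bound is Garland's \cite{Gar}. The threshold $1/2$ is familiar from \.Zuk's criterion \cite{Zuk}, and the use of angles from \cite{DJ,Kas}; see \cite{BW} for an abstract form of the method. What is added here is its application to cyclic words. On the algebraic side, Koszulness for generic cubic forms is due to Conca, Rossi and Valla \cite{CRV}, but Koszulness alone does not determine cyclic homology. The closest vanishing results known to us are those of Etingof and Ginzburg \cite{EG} for noncommutative complete intersections and of Herscovich and Solotar \cite{HS} for Yang--Mills algebras.

Section 2 collects what we need about Stasheff models. Section 3 contains the vanishing theorem, and section 4 verifies its hypothesis for random Poincar\'e duality algebras. Closed manifolds are treated in section 5 and punctured ones in section 6.

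\subsection{Notation and conventions}
Homology has rational coefficients. Throughout, $M$ is a simply-connected closed oriented manifold of dimension $n\geq 2$, and $b_i$ are its Betti numbers. The free and based loop spaces of $X$ are $\LL X$ and $\Omega X$. We write $\bar H^{S^1}_\bullet(\LL X)$ for the equivariant homology modulo $H_\bullet(BS^1)$. Commutators are graded, $T(W)$ is the tensor algebra on $W$, and $*$ is the free product. For an augmented algebra $T$ we put $\Cyc T=T_+/[T,T]$ and denote the class of $u$ by $|u|$. A class in $H_i(M)$ used as a letter of a tensor algebra has degree $i-1$. A sign $\pm$ depends only on the degrees of the elements involved.

\section{Stasheff models and cyclic words}
\subsection{Models for loop spaces}
Let $X$ be a simply-connected finite complex and $(T,\delta)$ the enveloping algebra of its minimal Quillen model. Then
\[H_\bullet(T)\cong H_\bullet(\Omega X),\qquad H_\bullet(\Cyc T)\cong\bar H^{S^1}_\bullet(\LL X),\]
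see \cite{Jones,Laz,BRZ}. If $X$ is formal, $T$ may be taken to be the cobar construction of the coalgebra $H_\bullet(X)$.

For $X=M$ one can choose a \emph{Stasheff model} \cite{Sta,Laz}. Put $W=\bigoplus_{0<i<n}H_i(M)$ and let $\omega\in[W,W]$ be the tensor inverse to the intersection form. The model of $\dot M$ is $(T(W),\delta)$ with $\delta\omega=0$. The model of $M$ has one more letter $y$, with $\delta y=\pm\omega$. For a formal manifold the cobar construction is of this kind.

\subsection{The bracket}\label{bracket}
A cyclic word $f$ defines a derivation $D_f$ of $T(W)$. To evaluate it on a letter, one pairs that letter with each letter of $f$ in turn, deletes the latter, and reads $f$ from the resulting gap. Kontsevich's bracket \cite{Kon} is $\{f,g\}=D_fg$. The map $f\mapsto D_f$ is a morphism of differential graded Lie algebras from $\Cyc T(W)$, shifted by $n-2$, to the derivations annihilating $\omega$. Lazarev's string Lie algebra is its homology:
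\[\g_i(\dot M)=H_{i+n-2}(\Cyc T(W))\cong\bar H^{S^1}_{i+n-2}(\LL\dot M).\]
It is an invariant of the oriented homotopy type of $M$ \cite{Laz}, and it acts on $H_\bullet(\Omega\dot M)$ by derivations.

The same rule, with $y$ paired to nothing, gives a bracket on $\g_i(M)=\bar H^{S^1}_{i+n-2}(\LL M)$. On the cobar construction of a Poincar\'e duality model it is, up to sign conventions, the Chas--Sullivan bracket \cite{CEG,BRZ,NW}. We use this only for formal $M$, where $H^\bullet(M)$ is such a model.

One may also adjoin a letter $z$ with $\delta z=0$ which is paired to nothing. Then $f\mapsto D_f$ is still defined and is still a chain map. On $T(W)$ we have
\begin{equation}\label{moment}
D_{|\omega z|}=\pm\ad z,\qquad
D_{|a_1\cdots a_k|}=\sum_i\pm D_{|a_iz|}\big|_{z=a_{i+1}\cdots a_ka_1\cdots a_{i-1}}\quad(a_i\in T(W)).
\end{equation}
The first formula is the moment map identity \cite{VdB}, which is checked on letters. The second sorts the letters of $a_1\cdots a_k$ according to the factor containing them.

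\section{A vanishing theorem for cyclic cohomology}
Fix $d\geq2$. Let $A=\bigoplus_{j=0}^eA_j$ be a finite-dimensional algebra generated by $A_1$, with $A_0=\Q$ and with $A_j$ in cohomological degree $jd$. Put $V=A_1^*$ and $K_j=A_j^*$. Dualizing the multiplication gives inclusions
\[K_j\subset V^{\otimes j},\qquad K_{a+b}\subset K_a\otimes K_b.\]
The cobar construction is $T_A=T(K_1\oplus\dots\oplus K_e)$. Its differential acts on a letter by the sum, with signs, of the inclusions $K_{a+b}\subset K_a\otimes K_b$.

Give $K_j$ \emph{weight} $j$. The \emph{excess} of a word is its weight minus its number of letters. A word of weight $m$ and excess $k$ has degree $m(d-1)+k$. The differential preserves weight and lowers excess by one. In excess zero the homology of $T_A$ is
\[U_A=T(V)/(K_2),\]
and that of $\Cyc T_A$ is $\Cyc U_A$.

\begin{defi}
Choose a Euclidean metric on $V\otimes\R$. Let $P_j$ be the orthogonal projection of $V^{\otimes j}\otimes\R$ onto $K_j\otimes\R$, so that $P_j=0$ for $j>e$. Put
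\[\lambda=\max_{a,b,c\geq1}\big\|(P_{a+b}\otimes P_c)(P_a\otimes P_{b+c})-P_{a+b+c}\big\|.\]
\end{defi}

Label the factors of $V^{\otimes m}$ by the sides of a polygon with vertex set $\Z/m$. A nonempty set $Z$ of vertices cuts the polygon into arcs. Let $E_Z\subset V^{\otimes m}$ be the subspace obtained by placing $K_j$ along each arc of length $j$. Thus $E_Z\subset E_{Z\cup i}$.

\begin{prop}\label{polygon}
The space $E=\bigoplus_ZE_Z$ has a differential $\partial$ whose components are the inclusions $E_Z\to E_{Z\cup i}$, $i\notin Z$, multiplied by signs $\epsilon(Z,i)$, with the following properties.
\begin{enumerate}
\item The weight $m$ part of $\Cyc T_A$ is the complex of coinvariants of an action of $\Z/m$ on $E$.
\item The weight $m$ part of $T_A$ is the subcomplex $\bigoplus_{Z\ni0}E_Z$.
\end{enumerate}
In both cases $E_Z$ has excess $m-|Z|$.
\end{prop}
\begin{proof}
Take the quiver with vertex set $\Z/m$ and a space of arrows $K_j$ from $i$ to $i+j$ for all $i$ and $j$. Its path algebra has the cobar differential, which subdivides arrows. Let $E$ be the weight $m$ part of its quotient by commutators. This is spanned by closed paths up to change of starting point. A closed path of weight $m$ goes round exactly once, so the paths through a given set $Z$ of vertices contribute one copy of $E_Z$. The Koszul signs are constant on $E_Z$, because each $K_j$ lies in a single degree.

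A closed path of weight $m$ is the same as a word of weight $m$ together with a starting vertex. Taking coinvariants for the translations of the quiver forgets that vertex, which gives (1). Starting at $0$ gives (2).
\end{proof}

\begin{theorem}\label{garland}
Suppose that $\lambda<1/2$ for some metric. Then $T_A$ has no homology of positive excess, and $\Cyc T_A$ has no homology of positive excess in weights $m>e$.
\end{theorem}
\begin{proof}
Extend scalars to $\R$ and make the summands of $E$ mutually orthogonal. Let $m>e$, and let $f=(f_Z)$ be a nonzero chain of excess $k\geq1$. Since $K_m=0$, the sets $Z$ involved have at least two elements. We claim that
\begin{equation}\label{gap}
\|\partial f\|^2+\|\partial^*f\|^2\geq k(1-2\lambda)\|f\|^2.
\end{equation}

Write $P_Z$ for the projection of $V^{\otimes m}$ onto $E_Z$, and expand the left side. The diagonal terms of $\|\partial f\|^2$ add up to $k\|f\|^2$. Those of $\|\partial^*f\|^2$ are nonnegative. The other terms are indexed by ordered pairs $Z=X\cup i$, $Z'=X\cup j$ with $i\ne j$. Such a pair contributes
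\[\epsilon(Z,j)\epsilon(Z',i)\langle f_Z,f_{Z'}\rangle+\epsilon(X,i)\epsilon(X,j)\langle P_Xf_Z,P_Xf_{Z'}\rangle,\]
the inner products being taken in $V^{\otimes m}$. If $E_X\ne0$, the two signs are opposite because $\partial^2=0$. If $E_X=0$, the second term vanishes. In either case the contribution is
\[\pm\langle f_Z,(P_ZP_{Z'}-P_X)f_{Z'}\rangle.\]

If $i$ and $j$ lie in different arcs of $X$, then $P_ZP_{Z'}=P_X$, as one sees arc by arc, and the contribution is zero. If they lie in the same arc, call $Z$ and $Z'$ \emph{neighbours}. Then $i$ and $j$ divide that arc into three parts, and the contribution is at most $\lambda\|f_Z\|\|f_{Z'}\|$ in absolute value.

A set $Z$ has at most $2k$ neighbours: there are $k$ choices of $j\notin Z$, and $i$ must be an end of the arc of $Z$ containing $j$. Since $2\|f_Z\|\|f_{Z'}\|\leq\|f_Z\|^2+\|f_{Z'}\|^2$, the sum of all contributions is at least $-2k\lambda\|f\|^2$. This proves (\ref{gap}).

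So $E$ has no harmonic chains, and hence no homology, in positive excess. The same holds for its coinvariants under a finite group. For $T_A$, repeat the computation in the subcomplex of Proposition \ref{polygon}(2). There $X$ always contains $0$, so no restriction on $m$ is needed.
\end{proof}

\begin{example}
The constant $1/2$ is sharp. For $A=H^\bullet(S^d\times S^d)$ with $d$ odd, $K_2$ is spanned by $e_1\otimes e_2-e_2\otimes e_1$ and $\lambda=1/2$. Here $U_A=\Q[e_1,e_2]$. The homology of $\Cyc T_A$ in excess one is the space of polynomial one-forms modulo exact forms, which is nonzero in all weights $\geq2$.
\end{example}

\section{Poincar\'e duality algebras and expanding cubic forms}
In this section and the next, $n=3d$ and $b_i=0$ for $0<i<d$. Since $3d\leq4d-2$, the manifold $M$ is formal \cite{Mil}. Put
\[r=b_d,\qquad A=\bigoplus_{j=0}^3H^{jd}(M),\qquad B=\bigoplus_{d<i<2d}H_i(M).\]
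A basis $h_1,\dots,h_r$ of $H^d(M)\otimes\R$ determines the coefficients $c_{ijk}=\langle h_ih_jh_k,[M]\rangle$ of the \emph{cubic form} of $M$. They are symmetric for even $d$ and alternating for odd $d$. Every rational form of this symmetry occurs for a manifold with $B=0$ \cite{Sul}. Consider the matrices
\[G_{ii'}=\sum_{j,k}c_{ijk}c_{i'jk},\qquad \Phi_{(i,l),(j,k)}=\sum_bc_{ijb}c_{kbl}\]
of sizes $r$ and $r^2$. Let $g_-$ and $g_+$ be the least and greatest eigenvalues of $G$, and let $\sigma_1\geq\sigma_2\geq\dots$ be the singular values of $\Phi$.

\begin{defi}
The cubic form is \emph{expanding} if, in some real basis,
\[4g_+^2<rg_-^2\qquad\text{and}\qquad 2\sigma_2<g_-.\]
\end{defi}

\begin{prop}\label{angles}
If the cubic form is expanding, then $A$ is generated by $A_1$ and $\lambda<1/2$. Moreover $K_3=(K_2\otimes V)\cap(V\otimes K_2)$.
\end{prop}
\begin{proof}
Declare the basis $e_i$ dual to $h_i$ orthonormal, and put $\rho_i=\sum c_{ijk}e_j\otimes e_k$. By Poincar\'e duality the $\rho_i$ span the image of $A_2^*\to V\otimes V$ over $\R$. Their Gram matrix $G$ is invertible, so this map is injective and $A$ is generated by $A_1$. The line $K_3$ is spanned by $\mu=\sum\rho_l\otimes e_l$, and $\|\mu\|^2=\tr G\geq rg_-$.

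First let $a=b=c=1$. We have $\langle\rho_i\otimes e_l,e_j\otimes\rho_k\rangle=\Phi_{(i,l),(j,k)}$. Hence the nonzero singular values of $(P_2\otimes1)(1\otimes P_2)$ are those of
\begin{equation}\label{normalized}
(G^{-1/2}\otimes1)\,\Phi\,(1\otimes G^{-1/2}).
\end{equation}
The largest is $1$, attained at $\mu$, which both projections fix. Subtracting $P_3$ removes it. What remains has norm at most $\sigma_2/g_-<1/2$. This also proves the last assertion.

In all other cases $P_{a+b+c}=0$, and the operator to be estimated vanishes unless $\max(a+b,b+c)=3$. Reversing the order of the tensor factors, we may assume $a+b=3$. Then
\[K_3\otimes K_c\subset K_3\otimes V\otimes V^{\otimes(c-1)},\qquad K_a\otimes K_{b+c}\subset V^{\otimes2}\otimes K_2\otimes V^{\otimes(c-1)}.\]
So it suffices to bound $1\otimes1\otimes P_2$ on $K_3\otimes V$. For a unit vector $v$,
\begin{equation}\label{sum}
\sum_{i,l}\langle\rho_i,e_l\otimes v\rangle^2=\langle Gv,v\rangle\leq g_+.
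\end{equation}
Since $P_2\leq g_-^{-1}\sum_i\rho_i\langle\rho_i,\cdot\rangle$, it follows that
\[\|(1\otimes1\otimes P_2)(\mu\otimes v)\|^2\leq\frac1{g_-}\sum_i\Big\|\sum_l\langle\rho_i,e_l\otimes v\rangle\rho_l\Big\|^2\leq\frac{g_+^2}{g_-}<\frac14\|\mu\|^2.\qedhere\]
\end{proof}

\begin{theorem}\label{random}
Fix an integer $R\geq1$. Among the symmetric, or the alternating, cubic forms in $r$ variables with integer coefficients $|c_{ijk}|\leq R$, the proportion of expanding ones tends to $1$ as $r\to\infty$.
\end{theorem}
\begin{proof}
The coefficients with $i\leq j\leq k$, respectively $i<j<k$, are independent, bounded and symmetrically distributed. Rescale them to have variance one, and fix $0<\varepsilon<1/2$.

\emph{The matrix $G$.} Its expectation is $\gamma\cdot1$, where $\gamma=r^2$ or $(r-1)(r-2)$. For a unit vector $v$, the quantity $\langle Gv,v\rangle$ is a positive semidefinite quadratic form in the independent coefficients. It has trace $\gamma$. It has operator norm at most $6$, because $\langle Gv,v\rangle\leq\sum c_{ijk}^2$. By the Hanson--Wright inequality \cite{RV}, it differs from $\gamma$ by more than $\varepsilon r^2/4$ with probability at most $2e^{-\kappa r^2}$, where $\kappa=\kappa(\varepsilon,R)>0$. Apply this on a $1/4$-net of the unit sphere with at most $9^r$ points. It follows that the event
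\[\mathcal E:\quad(1-\varepsilon)r^2\leq g_-\leq g_+\leq(1+\varepsilon)r^2\]
has probability tending to $1$. On $\mathcal E$ the first condition of expansion holds for large $r$.

\emph{The matrix $\Phi$.} We claim that
\begin{equation}\label{moment6}
\mathbb E\tr(\Phi\Phi^t)^3\leq r^{12}+O(r^{11}).
\end{equation}
Consider the hexagonal prism: two hexagons joined by six rungs. The trace is a sum over all labellings of its $18$ edges by $1,\dots,r$. Each term is, up to sign, the product over the $12$ vertices of the coefficient indexed by the three incident labels. Its expectation is bounded. It is zero unless the vertices can be paired, and the half-edges at paired vertices matched, so that matched half-edges have equal labels.

There are boundedly many such matchings. Each generates an equivalence relation on the edges, and is compatible with $r^q$ labellings if there are $q$ classes. A class of size one is an edge joining two paired vertices, so there are at most six of these. Hence $q\leq6+12/2=12$.

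If $q=12$, all pairs are joined by edges and all other classes have size two. Let $\{u,u'\}$ be a pair, $uv$ another edge at $u$, and $u'v'$ the edge matched with it at $u'$. These two edges form a class, so their remaining half-edges are matched and $\{v,v'\}$ is a pair. Thus $uvv'u'$ is a $4$-cycle. There are two choices of $v$, so $uu'$ lies on two $4$-cycles and is therefore a rung. Consequently only one matching has $q=12$. For it, a labelling with twelve distinct labels contributes $\pm1$. This proves (\ref{moment6}).

On $\mathcal E$ the matrix (\ref{normalized}) has norm one, so $\sigma_1\geq g_-\geq(1-\varepsilon)r^2$. Since $\sigma_1^6+\sigma_2^6\leq\tr(\Phi\Phi^t)^3$, we get
\[\mathbb E(\sigma_2^6\,1_{\mathcal E})\leq(6\varepsilon+o(1))\,r^{12}.\]
By Markov's inequality, the probability that $\mathcal E$ holds and $\sigma_2\geq r^2/4$ is at most $4^6\cdot6\varepsilon+o(1)$. On $\mathcal E$ we have $r^2/4<g_-/2$. Since $\varepsilon$ is arbitrary, the theorem follows.
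\end{proof}

\section{String bracket on the equivariant homology of the free loop space of $M$}
We keep the notation of section 4, and put
\[p(t)=\Big(1-rt^{d-1}+rt^{2d-2}-t^{3d-3}-\sum_{d<i<2d}b_it^{i-1}\Big)^{-1}.\]

\begin{theorem}\label{closed}
Suppose that the cubic form of $M$ is expanding.
\begin{enumerate}
\item $H_\bullet(\Omega M)\cong U_A*T(B)$, and its Poincar\'e series is $p(t)$.
\item In degrees $\geq n$ we have $\bar H^{S^1}_\bullet(\LL M)\cong\Cyc(U_A*T(B))$.
\item For $i\geq n$ the dimension of $\bar H^{S^1}_i(\LL M)$ is the coefficient of $t^i$ in
\[\sum_{j\geq1}\frac{\varphi(j)}j\log p\big(-(-t)^j\big),\]
where $\varphi$ is Euler's function.
\item In degrees $\geq n$ the string bracket is Kontsevich's bracket in the letters from $B$, with the elements of $U_A$ treated as constants. That is, $\Cyc U_A$ is central there, and for $\beta_i,\beta'_j\in B$ and $u_i,u'_j\in U_A$,
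\begin{multline*}
\{|\beta_1u_1\cdots\beta_ku_k|,\,|\beta'_1u'_1\cdots\beta'_lu'_l|\}\\
=\sum_{i,j}\pm\langle\beta_i,\beta'_j\rangle\,|u_i\beta_{i+1}\cdots\beta_{i-1}u_{i-1}\,u'_j\beta'_{j+1}\cdots\beta'_{j-1}u'_{j-1}|.
\end{multline*}
Here $\langle\,,\rangle$ is the intersection form, indices are cyclic, and the signs are those of the graded Kontsevich bracket.
\end{enumerate}
\end{theorem}
\begin{proof}
For degree reasons the elements of $B$ are primitive, and the only reduced coproduct in which they appear is that of $y=[M]$. So the cobar construction is $T=T_A*T(B)$ with $\delta=\delta_0+\delta_1$. Here $\delta_0$ is the differential of $T_A$, while $\delta_1$ sends $y$ into $B\otimes B$ and kills the other letters. Filter by the number of letters from $B$. The filtration is finite in each degree, and the associated graded differential is $\delta_0$.

(1) By Theorem \ref{garland} and Proposition \ref{angles}, $H_\bullet(T,\delta_0)=U_A*T(B)$. The subalgebra $T(V\oplus B)$ consists of $\delta$-cycles, and the ideal generated in it by $K_2\subset V\otimes V$ consists of $\delta$-boundaries. So the spectral sequence collapses and $U_A*T(B)\to H_\bullet(T)$ is an isomorphism. Euler characteristics in each weight show that $U_A$ has Poincar\'e series $(1-r\tau+r\tau^2-\tau^3)^{-1}$, with $\tau=t^{d-1}$. The formula for $p$ follows.

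(2) In the same way we have a map $\Cyc(U_A*T(B))\to H_\bullet(\Cyc T)$. Moreover
\[(\Cyc T,\delta_0)=\Cyc T_A\oplus\bigoplus_{j\geq1}\big((B\otimes T_A)^{\otimes j}\big)_{\Z/j}.\]
By Theorem \ref{garland} its homology is $\Cyc(U_A*T(B))\oplus C$, where $C$ comes from words of $T_A$ of weight at most $3$. These have degree at most $n-1$. The first summand consists of permanent cycles. Hence no later differential starts or ends in a degree $\geq n$, and our map is an isomorphism there.

(3) The differential $\delta_0$ preserves degree minus excess, where letters from $B$ have excess zero. Record this grading by $t$ and count with the sign $(-1)^{\text{degree}}$. The space of letters then has Euler series $\chi(t)=1-1/p(-t)$. A rotation of order $j$ acts on words of length $\ell$ with supertrace $\chi(t^j)^{\ell/j}$. Averaging over rotations, the Euler series of $\Cyc T$ is
\[\sum_{\ell\geq1}\frac1\ell\sum_{j\mid\ell}\varphi(j)\chi(t^j)^{\ell/j}=\sum_{j\geq1}\frac{\varphi(j)}j\log p(-t^j).\]
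The space $C$ affects only coefficients below $t^n$, and the rest of the homology has excess zero. Replacing $t$ by $-t$ gives (3).

(4) By (2), all classes in question are represented by cyclic words in $V\oplus B$. The space $V$ is orthogonal to $V\oplus B$ for the intersection form, so the rule of subsection \ref{bracket} reduces to the stated formula.
\end{proof}

\begin{rem}\label{S}
For a formal space the periodicity operator vanishes on reduced equivariant homology, by Goodwillie's theorem on graded algebras \cite[4.1]{Lod}. So $H_i(\LL M)\cong\bar H^{S^1}_i(\LL M)\oplus\bar H^{S^1}_{i-1}(\LL M)$ for $i>0$. Thus (3) also gives the Betti numbers of $\LL M$ in degrees $>n$.
\end{rem}

Write $\HH_i=H_{i+n}(\LL M)$ for the loop homology algebra.

\begin{theorem}\label{vanish}
Suppose that the cubic form of $M$ is expanding and that $B=0$. Then
\[\HH_{\geq0}=\Q\cdot1\oplus\mathcal N,\qquad\HH_{>0}\subset\mathcal N,\qquad\mathcal N\cdot\mathcal N=0\]
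for a graded subspace $\mathcal N$. The loop bracket vanishes on $\HH_{\geq0}$. The Lie algebra $\g_{>0}(M)$ is abelian and depends only on $d$ and $r$.
\end{theorem}
\begin{proof}
By \cite{FTV,FT} and formality, $\HH_\bullet$ is the Hochschild cohomology of $A$ with its cup product. Say that a cochain has type $(j,w)$ if it has $j$ arguments and lowers weight by $w$. Its class lies in $\HH_{wd-j}$, and types add under the cup product. A class of nonnegative degree therefore has $w\geq1$, or has type $(0,0)$ and is a multiple of $1$. Let $\mathcal N$ be the part of $\HH_{\geq0}$ with $w\geq1$.

By Poincar\'e duality, the cohomology of type $(j,w)$ is dual to the part of $HH_j(A)$ of weight $m=w+3$. In positive weight, $HC_j(A)$ is dual to the part of $H_\bullet(\Cyc T_A)$ with $j+1$ letters. For $m\geq4$, Theorem \ref{garland} shows that this vanishes unless $j=m-1$. By Connes' exact sequence $HC_{j-1}\to HH_j\to HC_j$, a nonzero class with $w\geq1$ satisfies
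\[j-w\in\{2,3\}.\]
A product of two such classes has $w\geq2$ and $j-w\geq4$. Hence it is zero.

The operator $\Delta$ raises degree by one, so it preserves $\mathcal N$. The identity $\{a,b\}=\pm\Delta(ab)\pm(\Delta a)b\pm a\Delta b$ of \cite{CS} shows that the loop bracket vanishes on $\mathcal N$. It also vanishes when one argument is $1$.

The string bracket is $\pm\mathsf e(\mathsf m\alpha\cdot\mathsf m\beta)$, where $\mathsf e$ and $\mathsf m$ are the maps of the Gysin sequence, so that $\mathsf e\mathsf m=0$. For $\alpha,\beta\in\g_{>0}(M)$ the classes $\mathsf m\alpha$ and $\mathsf m\beta$ lie in $\HH_{\geq0}$. Their product is thus a linear combination of $\mathsf m\alpha$, $\mathsf m\beta$ and $1$. The class $\mathsf e(1)$ comes from $M\times BS^1$, so it is in the image of the periodicity operator and vanishes by Remark \ref{S}. Hence the bracket is zero.

Finally, Theorem \ref{closed}(3) gives the dimension of $\g_i(M)$ for $i\geq2$. The same count applies to the words of weight $\geq4$ in $\g_1(M)$. The only other cyclic word of degree $n-1$ is the cycle $|y|$.
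\end{proof}

\begin{cor}
Under the assumptions of Theorem \ref{vanish}, all rational Samelson products vanish in the identity component $\aut_1M$ of the monoid of self-equivalences of $M$.
\end{cor}
\begin{proof}
The Lie algebra $\pi_\bullet(\aut_1M)\otimes\Q$ is the homology, in positive degrees, of the derivations of the Sullivan model \cite{Sul}. The inclusion of derivations into the Hochschild complex preserves brackets, and it is injective in homology by the Hochschild--Kostant--Rosenberg theorem. By \cite{FT} we get an embedding into $\HH_{\geq0}$ with its loop bracket.
\end{proof}

\begin{rem}
A restriction on degrees is necessary. If $\xi\in K_2$ is dual to $e_1\in V$, then $\{|\xi|,|e_1e_2|\}=\pm|e_2|\neq0$.
\end{rem}

\section{String bracket on the equivariant homology of the free loop space of $\dot M$}
\subsection{Recovering the manifold}
The cubic form is invisible in $\g_{>0}(M)$. It reappears after puncturing.

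\begin{theorem}\label{torelli}
Let $M$ and $M'$ be manifolds of dimension $3d$ satisfying the assumptions of Theorem \ref{vanish}. The graded Lie algebras $\g_{>0}(\dot M)$ and $\g_{>0}(\dot M')$ are isomorphic if and only if $M$ and $M'$ are rationally homotopy equivalent.
\end{theorem}
\begin{proof}
An isomorphism of cohomology algebras identifies the Stasheff models up to a rescaling of $\omega$. This rescales the bracket and does not change its isomorphism type. For the converse we reconstruct $A$ from $\g_{>0}(\dot M)$.

Here $W=V\oplus K_2$ and $T_A=T(W)*\Q\langle y\rangle$. In weights $m=4,5$, the quotient of $\Cyc T_A$ by $\Cyc T(W)$ consists of the words $|yu|$ with $u\in T(W)$ of weight $m-3$. Its homology in excess two is $V$ for $m=4$ and $V^{\otimes2}/K_2$ for $m=5$. By Theorem \ref{garland}, $\Cyc T_A$ has no homology of excess one or two in these weights. So the connecting map $u\mapsto\pm|\omega u|$ identifies $V$ and $V^{\otimes2}/K_2$ with the excess one homology of $\Cyc T(W)$ in weights $4$ and $5$.

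The space $\g_{d-1}(\dot M)$ comes from words of degree $4(d-1)+1$. In $T(W)$ the excess $k$ is at most $m/2$. So either $(m,k)=(4,1)$, or else $d=2$ and $(m,k)=(5,0)$. Therefore
\[\g_{d-1}(\dot M)=|\omega V|\oplus C',\]
where $C'$ is spanned by cyclic words in $V$, and is zero unless $d=2$.

Since $V$ is isotropic, (\ref{moment}) shows that $D_{|\omega v|}$ acts on $T(V)$ as $\pm\ad v$. It thus kills cyclic words in $V$. These words also commute with each other. So $C'$ lies in the radical of the bracket on $\g_{d-1}(\dot M)$, and
\begin{equation}\label{push}
\{|\omega v|,|\omega v'|\}=\pm|\omega[v,v']|.
\end{equation}
By the computation in weight $5$, the right side is zero in homology exactly when $[v,v']\in K_2$.

We check that the radical equals $C'$. Otherwise there is a real unit vector $v$ with $[v,V]\subset K_2\otimes\R$. Then $\|P_2(u\otimes v)\|^2\geq1/2$ for every unit vector $u\perp v$. Summing over an orthonormal basis and using (\ref{sum}) gives
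\[\frac{r-1}2\leq\frac{g_+}{g_-}<\frac{\sqrt r}2.\]
This is impossible, since expansion forces $r>4$.

The Lie algebra therefore determines $V$, as the quotient of $\g_{d-1}(\dot M)$ by the radical. By (\ref{push}) it determines $K_2$, as the kernel of the bracket on the subspace $[V,V]\subset V\otimes V$. By Proposition \ref{angles} it determines $K_3$, and hence $A$. Since $M$ is formal, $A$ determines its rational homotopy type.
\end{proof}

\subsection{Arbitrary manifolds}
Now let $M$ be any simply-connected closed manifold. Put $U=H_\bullet(\Omega M)$ and $\dot U=H_\bullet(\Omega\dot M)$, and let $I\subset\dot U$ be the ideal generated by $\omega$.

Suppose that $H^\bullet(M)$ is not generated by one element. Halperin and Lemaire \cite{HL} proved that the top cell is then \emph{inert}. This means that $U=\dot U/I$, and that the kernel of the map of homotopy Lie algebras is a free Lie algebra whose space of indecomposables is the free $U$-module on $\omega$. Hence $\dot U$ has the same Poincar\'e series as $U*\Q\langle s\rangle$, where $s$ has degree $n-2$. So the surjection
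\begin{equation}\label{gr}
U*\Q\langle s\rangle\longrightarrow\bigoplus_{k\geq0}I^k/I^{k+1},\qquad s\mapsto\omega,
\end{equation}
is an isomorphism.

\begin{theorem}\label{free}
If $H^\bullet(M)$ is generated by one element, then $\g(\dot M)$ is abelian. Otherwise $\g_{>0}(\dot M)$ contains a free graded Lie algebra on $N$ generators for every $N$.
\end{theorem}
\begin{proof}
In the first case either $\dot M$ is rationally contractible, or $n$ is even and $\dot M$ is formal with truncated polynomial cohomology. The reduced cyclic homology of a truncated polynomial algebra lies in even homological degrees \cite[5.4]{Lod}. So $\bar H^{S^1}_\bullet(\LL\dot M)$ lies in odd degrees, and a bracket of even degree vanishes on it.

In the second case, the homotopy Lie algebra of $M$ has a nonzero element $x$ of positive even degree, since otherwise the Sullivan model would be a polynomial algebra with zero differential. The powers of $x$ are linearly independent in $U$, by the Poincar\'e--Birkhoff--Witt theorem. Lift $x$ to a cycle of $T(W)$, denoted by the same letter, and consider the cycles
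\[f_i=|\omega x^N\omega x^i|,\qquad0\leq i<N.\]
Their classes lie in $\g_{>0}(\dot M)$. Let $D_i$ be the derivation of $\dot U$ induced by $f_i$. It suffices to show that the monomials in the $D_i$ are linearly independent operators, because a free graded Lie algebra embeds in the free associative algebra.

We have $D_i\omega=0$, and we claim that for $u\in\dot U$
\begin{equation}\label{symbol}
D_iu\equiv\pm[x^N\omega x^i,u]\pm[x^i\omega x^N,u]\pmod{I^2}.
\end{equation}
Apply (\ref{moment}) to the four factors of $f_i$. The two factors $\omega$ give the displayed terms. Each of the other two gives $\pm D_{|az|}u$ evaluated at $z=\omega a'\omega$, where $a$ and $a'$ are powers of $x$. If $u$ is a cycle, then $D_{|az|}u$ is a cycle in $T(W)\,z\,T(W)$. By the K\"unneth theorem it is homologous to $\sum u'zu''$ with $u'$ and $u''$ cycles. After the substitution its class lies in $I^2$. This proves (\ref{symbol}).

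Thus $D_i(I^k)\subset I^{k+1}$. By (\ref{gr}), $D_i$ induces the derivation of $U*\Q\langle s\rangle$ which kills $s$ and sends $u\in U$ to
\[\pm ux^Nsx^i\pm ux^isx^N\pm x^Nsx^iu\pm x^isx^Nu.\]
In a word $u_0su_1\cdots su_k$, keep track of the degree of $u_0$. The derivation raises it by at most $N\deg x$. For $u_0$ of positive degree, equality occurs only for the first of the four terms, applied to $u_0$. By induction on $k$,
\[D_{i_k}\cdots D_{i_1}x=\pm x^{kN+1}sx^{i_k}s\cdots sx^{i_1}+(\text{words with $u_0$ of smaller degree})\]
in $I^k/I^{k+1}\cong U^{\otimes(k+1)}$. For fixed $k$ these leading words are linearly independent.

Given a nontrivial linear relation among monomials in the $D_i$, let $k$ be the least length occurring in it. Applying the relation to $x$ and reducing modulo $I^{k+1}$ contradicts this independence.
\end{proof}

\begin{example}
Let $M$ be a simply-connected six-manifold with $b_3=0$ and expanding cubic form. Then
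\[p(t)^{-1}=(1-t)(1-\alpha t)(1-\alpha^{-1}t),\qquad\alpha+\alpha^{-1}=b_2-1,\quad\alpha>1.\]
For $i\geq6$,
\[\dim\bar H_i^{S^1}(\LL M)=\frac1i\sum_{j\mid i}(-1)^{i+j}\varphi(i/j)\,(1+\alpha^j+\alpha^{-j})\sim\frac{\alpha^i}i.\]
All string brackets between these classes vanish. On the other hand, $\g_{>0}(\dot M)$ contains free Lie algebras, and its lowest bracket $\g_1\otimes\g_1\to\g_2$ already determines the cubic form up to isomorphism and scale.
\end{example}

\begin{thebibliography}{99}
\bibitem{BW} E. Babson, V. Welker, \emph{Homological algebra and poset versions of the Garland method}, arXiv:2308.00972.
\bibitem{BRZ} Yu. Berest, A. Ramadoss, Y. Zhang, \emph{Dual Hodge decompositions and derived Poisson brackets}, arXiv:1605.01962.
\bibitem{BB} A. Berglund, K. B\"orjeson, \emph{Free loop space homology of highly connected manifolds}, arXiv:1502.03356.
\bibitem{CS} M. Chas, D. Sullivan, \emph{String topology}, arXiv:math/9911159.
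\bibitem{CEG} X. Chen, F. Eshmatov, W. L. Gan, \emph{Quantization of the Lie bialgebra of string topology}, Comm. Math. Phys. 301 (2011).
\bibitem{CV} K. Cieliebak, E. Volkov, \emph{String topology operations under Chen's iterated integrals and homotopy transfer}, arXiv:2607.03782.
\bibitem{CRV} A. Conca, M. E. Rossi, G. Valla, \emph{Gr\"obner flags and Gorenstein algebras}, Compositio Math. 129 (2001).
\bibitem{DJ} J. Dymara, T. Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. 150 (2002).
\bibitem{EG} P. Etingof, V. Ginzburg, \emph{Noncommutative complete intersections and matrix integrals}, Pure Appl. Math. Q. 3 (2007).
\bibitem{FT} Y. F\'elix, J.-C. Thomas, \emph{Rational BV-algebra in string topology}, Bull. Soc. Math. France 136 (2008).
\bibitem{FTV} Y. F\'elix, J.-C. Thomas, M. Vigu\'e-Poirrier, \emph{Rational string topology}, J. Eur. Math. Soc. 9 (2007).
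\bibitem{Gar} H. Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. 97 (1973).
\bibitem{HL} S. Halperin, J.-M. Lemaire, \emph{Suites inertes dans les alg\`ebres de Lie gradu\'ees}, Math. Scand. 61 (1987).
\bibitem{HS} E. Herscovich, A. Solotar, \emph{Hochschild and cyclic homology of Yang--Mills algebras}, arXiv:0906.2576.
\bibitem{Jones} J. D. S. Jones, \emph{Cyclic homology and equivariant homology}, Invent. Math. 87 (1987).
\bibitem{Kas} M. Kassabov, \emph{Subspace arrangements and property T}, Groups Geom. Dyn. 5 (2011).
\bibitem{Kon} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993.
\bibitem{Laz} A. Lazarev, \emph{The Stasheff model of a simply-connected manifold and the string bracket}, arXiv:math/0512596.
\bibitem{Lod} J.-L. Loday, \emph{Cyclic homology}, 2nd ed., Springer, 1998.
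\bibitem{Mil} T. J. Miller, \emph{On the formality of $(k-1)$-connected compact manifolds of dimension less than or equal to $4k-2$}, Illinois J. Math. 23 (1979).
\bibitem{NW} F. Naef, T. Willwacher, \emph{String topology and configuration spaces of two points}, arXiv:1911.06202.
\bibitem{RV} M. Rudelson, R. Vershynin, \emph{Hanson--Wright inequality and sub-gaussian concentration}, Electron. Commun. Probab. 18 (2013).
\bibitem{Sta} J. Stasheff, \emph{Rational Poincar\'e duality spaces}, Illinois J. Math. 27 (1983).
\bibitem{Sul} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).
\bibitem{VdB} M. Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{Zuk} A. \.Zuk, \emph{Property (T) and Kazhdan constants for discrete groups}, Geom. Funct. Anal. 13 (2003).
\end{thebibliography}
\end{document}
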